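\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\calK}{{\cal K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On Polynomial--Time Prediction of Individual Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Context trees and Lempel--Ziv parsing are the standard tools for competing with
finite--state machines on an individual sequence. On $N$ bits, against machines with
$S=N^\alpha$ states, their worst--case redundancy is $\alpha$ bits per symbol, whereas an
exponential--time mixture has vanishing redundancy for every $\alpha<1$. We ask how much of
this gap can be closed in polynomial time.

The answer changes at $S=\sqrt N$. Below this rate the classical schemes are not optimal.
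We give a polynomial--time predictor, based on semidefinite programming, whose redundancy
is asymptotically at most $\alpha/(2-2\alpha)$ on every sequence, even relative to hidden
Markov sources. It reaches redundancy $\epsilon$ with about $S^{1+1/(2\epsilon)}$ bits,
where context trees need $S^{1/\epsilon}$. If noisy sparse parities are hard, no
polynomial--time predictor has an exponent below $1/(2\epsilon)$. Above the rate $\sqrt N$,
if planted dense subhypergraphs are also hard to detect, the least redundancy attainable
in polynomial time is exactly $\alpha$, so the classical schemes cannot be improved.
We prove corresponding results for the frequency of prediction errors.
\end{abstract}

\section{Introduction}

Finite--state (FS) machines have been the basic yardstick for individual sequences since
the work of Ziv and Lempel on compression \cite{ZL78} and of Feder, Merhav and Gutman on
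prediction \cite{FMG92}; see \cite{MF98} for a survey. These papers show that simple
schemes, based on incremental parsing or on counting contexts, do asymptotically as well
as the best $S$--state machine chosen in hindsight. The convergence is slow. After $N$
bits, the excess code length per bit is bounded by roughly
\begin{equation}
\label{classical}
\frac{\log S}{\log N}
\end{equation}
(see also \cite{PWZ92}), and the excess frequency of errors by a constant times the square
root of this quantity. The bound is explained by two facts. Strings longer than $\log N$
need not recur, so counting has to restart about every $\log N$ bits. At each restart, the
machine may carry over $\log S$ bits of information.

Ziv and Merhav \cite{ZM05} let the number of states grow with $N$ and asked for the
critical growth rate. For a reference class of context trees they showed that this rate is
linear, and that a simple algorithm works below it. They also pointed out that the
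alternative of running all reference predictors as experts is computationally prohibitive.

Here we keep their asymptotic regime and return to the full class of FS machines, where
computation is the main obstacle. A mixture of all $S$--state machines has vanishing
redundancy when $S=N^\alpha$ with any $\alpha<1$, but it has exponentially many
components. For the efficient schemes, (\ref{classical}) stays at $\alpha$.

The closest work on this gap concerns hidden Markov sources. Sharan, Kakade, Liang and
Valiant \cite{SKLV18} showed that Markov predictors succeed with $S^{O(1/\epsilon)}$ binary
samples, and asked whether an efficient algorithm can manage with less data. They obtained
conditional lower bounds that match up to a constant factor in the exponent for large
alphabets, and weaker ones for the binary alphabet. For next--symbol prediction of binary
sources, Han, Jiang and Wu \cite{HJW24} gave a polynomial--time bound
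$O(\log S/\log N)$ and a conditional lower bound that is smaller by a factor of order
$\log\log N$. These results do not decide whether counting contexts is the best that can
be done efficiently.

Our question is therefore: for which growth rates of $S$ are the classical schemes optimal
among all polynomial--time predictors, and what should replace them when they are not?
We show that the critical rate is $\sqrt N$. Below it, we construct a predictor that
works with blocks of length $2\log(N/S)$ in place of $\log N$, even if no such block occurs
twice. For a small target redundancy it needs roughly the {\it square root} of the amount
of data needed by context trees or by Lempel--Ziv parsing. This part is unconditional.
Under two established average--case hardness conjectures, we then show that the square root
cannot be improved, and that above the critical rate nothing can be gained at all.

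Section 2 contains the definitions and the results. Section 3 presents and analyzes the
predictor, and Section 4 proves the computational lower bounds. The appendix proves the
unconditional lower bound for the classical schemes.

\section{Problem Formulation and Main Results}

Let $x^N=(x_1,\ldots,x_N)$ be a binary sequence, and let $\log$ denote the base--2
logarithm. At time $t$, a {\it predictor} chooses a distribution $q_t$ on $\{0,1\}$,
knowing $N$ and $x_1,\ldots,x_{t-1}$. We use two criteria,
\begin{equation}
\Lambda(x^N)=\frac1N\sum_{t=1}^N\log\frac1{q_t(x_t)},
\qquad
\Pi(x^N)=\frac1N\sum_{t=1}^N[1-q_t(x_t)].
\end{equation}
The first is the code length per bit. The second is the expected fraction of errors when
the prediction is drawn from $q_t$.

An {\it $S$--state predictor} has a state that takes $S$ values and evolves as
$s_{t+1}=g(x_t,s_t)$, and its $q_t$ is a function of $s_t$. Let $\rho_S(x^N)$ and
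$\pi_S(x^N)$ be the minima of $\Lambda(x^N)$ and $\Pi(x^N)$ over all such predictors.
In a {\it context--tree predictor of size $S'$}, $q_t$ is a function of the leaf reached by
reading the past backwards in a complete binary tree with at most $S'$ leaves. To cover the
transient mode of \cite{ZM05}, we let such a predictor behave arbitrarily in the first
$S'$ steps.

A predictor is {\it efficient} if it computes $q_t$, as a pair of rational numbers, in time
polynomial in $N$. The degree of the polynomial is unrestricted. The predictor may toss
coins, in which case its redundancy is averaged over them. For $0<\alpha<1$ and
$S_N=\lfloor N^\alpha\rfloor$, define
\begin{align}
R(\alpha)&=\inf\ \limsup_{N\to\infty}\ \max_{x^N}\ [\Lambda(x^N)-\rho_{S_N}(x^N)],\\
D(\alpha)&=\inf\ \limsup_{N\to\infty}\ \max_{x^N}\ [\Pi(x^N)-\pi_{S_N}(x^N)],
\end{align}
where the infima are over efficient predictors. There are two questions:
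\begin{itemize}
\item[1.] How large are $R(\alpha)$ and $D(\alpha)$?
\item[2.] For which $\alpha$ are they attained by context trees?
\end{itemize}

Lower bounds require a hardness assumption. Indeed, if ${\rm P}={\rm NP}$, the mixture of
all machines can be approximated efficiently \cite{Sto83} and both quantities vanish. Call
two ensembles indexed by $n$ {\it indistinguishable} if, for every randomized test that
runs in time polynomial in $n$, the two acceptance probabilities differ by $o(1)$.

\begin{assumption}[noisy $k$--XOR, or sparse LPN]
Fix an integer $k\ge3$, $\theta<k/2$ and $0<\tau<1/2$. Let $T\in\{0,1\}^n$ be uniformly
random. Draw $\lfloor n^\theta\rfloor$ independent pairs
$(U,\ e\oplus\bigoplus_{i\in U}T(i))$, where $U$ is a uniform $k$--subset of
$\{1,\ldots,n\}$ and $e$ is Bernoulli$(\tau)$. This list is indistinguishable from one in
which the second components are independent fair bits.
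\end{assumption}

\begin{assumption}[planted dense subhypergraph]
Fix $0<\gamma<1/2$, $\theta>1$, $0<\mu<\gamma\theta$ and an integer $J\ge2\theta$. In the
null hypergraph on $n$ vertices, each $J$--subset is an edge independently with probability
$n^{\theta-J}$. In the planted hypergraph, each vertex first joins a hidden set $A$
independently with probability $n^{\gamma-1}$, and the edge probability of the $J$--subsets
of $A$ is raised to $n^{\mu-\gamma J}$. The two hypergraphs are indistinguishable.
\end{assumption}

Assumption 1 goes back to \cite{Fei02,Ale03}; see \cite{KMOW17} for evidence and
\cite{Ban26} for the current algorithms. Assumption 2 is the random--planting form of the
Dense versus Random conjecture \cite{BCCFV10,CDM17}. Its analogue for polynomial tests of
degree $n^{o(1)}$ is proved, for exactly this model, in \cite{DMW23}.

Let $h$ be the binary entropy function, let $h^{-1}$ take values in $[0,1/2]$, and put
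\begin{equation}
\Delta(r)=\frac12-h^{-1}(1-r),
\qquad
r(\alpha)=\min\left\{\alpha,\ \frac{\alpha}{2(1-\alpha)}\right\}.
\end{equation}
The function $\Delta$ is continuous and strictly increasing, and $r(\alpha)<\alpha$
exactly when $\alpha<1/2$.

\begin{theorem}
Let $0<\alpha<1$.
\begin{itemize}
\item[(a)] $R(\alpha)\le r(\alpha)$ and $D(\alpha)\le\Delta(r(\alpha))$. The values
$\alpha$ and $\Delta(\alpha)$ are attained by schemes based on $o(N)$ contexts of a
common length.
\item[(b)] Under Assumption 1, $R(\alpha)\ge\alpha/2$ and $D(\alpha)\ge\Delta(\alpha/2)$.
\item[(c)] Under Assumptions 1 and 2, if $\alpha>1/2$ then $R(\alpha)=\alpha$ and
$D(\alpha)=\Delta(\alpha)$.
\item[(d)] Let $\delta>0$ and $S'_N=o(N)$. For infinitely many $N$ there is a sequence with
\[
\rho_{S_N}(x^N)\le1-\alpha+\delta,\qquad
\pi_{S_N}(x^N)\le\tfrac12-\Delta(\alpha)+\delta,
\]
on which every context--tree predictor of size $S'_N$ has $\Lambda\ge1-\delta$ and
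$\Pi\ge\frac12-\delta$, and whose number $c$ of Lempel--Ziv phrases satisfies
$c\log c\ge(1-\delta)N$.
\end{itemize}
\end{theorem}

Part (a) rests on a non--asymptotic bound for a wider reference class. An $S$--state
{\it hidden Markov source} is specified by probabilities $P(x,s'|s)$ of emitting the bit
$x$ and moving from state $s$ to state $s'$. We write $P(z,s'|s)$ and
$P(z|s)=\sum_{s'}P(z,s'|s)$ for the induced probabilities of a string $z$. The source is
{\it $p$--bounded} if $P(x|s)\le1-p$ for every bit $x$ and state $s$. For $p=0$ this is no
restriction, and every $S$--state predictor defines such a source.

\begin{theorem}
Fix a rational $p\in[0,1/2)$. For all positive integers $S$ and $\ell$, with $w=2\ell$,
there is a deterministic algorithm, running in time polynomial in $N$, $S$ and $2^\ell$,
which outputs probabilities $q_t(x)\in[p,1-p]$ and satisfies
\begin{equation}
\label{main}
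\sum_{t=1}^N\log\frac1{q_t(x_t)}\le\log\frac1{P(x^N|s_1)}
+\frac Nw(\log S+13)+9w^3(S+w)2^{w/2}
\end{equation}
for every $x^N$, every $p$--bounded $S$--state hidden Markov source, and every initial
state $s_1$.
\end{theorem}

\noindent
{\bf Discussion:}
The important feature of (\ref{main}) is the factor $2^{w/2}$. A scheme that counts blocks
of length $w$ pays $2^w$ in its place.

By (a) and (d), context trees and Lempel--Ziv parsing are strictly suboptimal for every
$\alpha<1/2$, even if the tree is chosen in hindsight. By (c), context trees are optimal for
every $\alpha>1/2$. To express this in terms of data, write $N=S^\xi$ and fix a target
redundancy $\epsilon<1/2$. Context trees require $\xi\ge1/\epsilon$, while by (a) and (b)
the best exponent of an efficient predictor satisfies
\[
\frac1{2\epsilon}\le\xi\le\frac1{2\epsilon}+1 .
\]
In particular, under Assumption 1, $R(\alpha)\sim\alpha/2$ and
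$D(\alpha)\sim\frac12\sqrt{\alpha\ln2}$ as $\alpha\to0$. For a fixed $\alpha\le1/2$ our two
bounds on $R(\alpha)$ differ by the factor $1/(1-\alpha)$, and we do not determine the
exact value.

Several ingredients are borrowed. The low rank of the matrix of pasts and futures underlies
spectral learning of hidden Markov sources \cite{HKZ09}, and low--rank distributions can be
estimated in total variation from few i.i.d.\ samples \cite{JO20}. Online learning of
matrices with bounded factorizations, under Lipschitz losses, was developed in
\cite{HKS12}, and we use the log--determinant regularizer of \cite{Chr14}. Folding a tuple
into a matrix is familiar from the refutation of random constraints \cite{AOW15} and from
tradeoffs between data and time \cite{DLS13}. Hiding parities or local generators in an
automaton is an idea of \cite{KMRRSS94,SKLV18,DV21}. Our main new step in the direct part
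is the factorization (\ref{Mj}), which reduces the unbounded logarithmic loss to a
Lipschitz problem with no condition on the source or on the data. In the converse, the new
steps are constructions that use the memory of the machine with no loss in the exponent.

\section{A Universal Prediction Scheme -- Proof of the Direct Part}

We prove Theorem 2 and then deduce Theorem 1(a). Fix a $p$--bounded source and let
\[
Q(z)=\frac1S\sum_sP(z|s).
\]
By continuity, we may assume that $Q(z)>0$ for all $z$. We have
$P(zz'|s)\le P(z|s)\max_{s'}P(z'|s')$ and $P(z|s)\le SQ(z)$. Hence every parsing of a
prefix of $x^N$ into blocks $z_1,\ldots,z_B$ satisfies the classical inequality
\begin{equation}
\label{blocks}
\sum_{i=1}^B\log\frac1{Q(z_i)}\le\log\frac1{P(x^N|s_1)}+B\log S.
\end{equation}
We take $B=\lfloor N/w\rfloor$ blocks $z_i=u_iv_i$, with $u_i,v_i\in\{0,1\}^\ell$, and use
probability $1/2$ on the remaining bits. It suffices to compete with $Q$ on the blocks.
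Conditioning on the state in the middle of a block gives
\begin{equation}
\label{rank}
Q(uv)=\sum_sa_s(u)b_s(v),\qquad \sum_sa_s(u)=Q(u),\qquad\sum_sb_s(v)=SQ(v),
\end{equation}
where $a_s(u)=\frac1S\sum_{s_0}P(u,s|s_0)$ and $b_s(v)=P(v|s)$.

\paragraph{The scheme.}
Let $\Gamma=\lceil\sqrt{2(S+w)}\rceil$, so that $\Gamma^2\le4(S+w)$. Consider real symmetric
matrices $Z$ of dimension $d=2w2^\ell$, indexed by
$\{1,\ldots,w\}\times\{{\rm L},{\rm R}\}\times\{0,1\}^\ell$, and write
\[
M^Z_j(u,v)=\Gamma\cdot Z_{(j,{\rm L},u),(j,{\rm R},v)}.
\]
A value $M^Z_j(u,v)\ge1$ will mean that the block $uv$ is given weight at least $2^{-j}$.
Define weights of blocks and, recursively, of shorter strings $z$, by
\begin{align}
V^Z(uv)&=\max\Big\{2^{-w},\ \max_{1\le j\le w}2^{-j}M^Z_j(u,v)\Big\},\label{leaf}\\
V^Z(z)&=\max\Big\{V^Z(z0)+V^Z(z1),\ \frac{V^Z(z0)}{1-p},\ \frac{V^Z(z1)}{1-p}\Big\}.
\label{node}
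\end{align}
Each weight is a convex function of $Z$. With $\emptyset$ denoting the empty string, the
set
\[
\calK=\{Z:\ Z\succeq0,\ \mbox{all diagonal entries of $Z$ are at most }1,\
V^Z(\emptyset)\le4\}
\]
is therefore convex. Put $C=w\Gamma$ and
\[
f_i(Z)=\sum_{j=1}^w\max\{0,\,1-M^Z_j(u_i,v_i)\},\qquad
\Psi_i(Z)=\sum_{i'<i}f_{i'}(Z)-C^2\ln\det(I+Z).
\]
Before block $i$, the predictor finds $Z_i\in\calK$ with
$\Psi_i(Z_i)\le\min_\calK\Psi_i+2$. After seeing a prefix $z$ of this block, it assigns to
the bit 1 the probability
\begin{equation}
\label{rule}
q(1|z)=\max\{p,\ V^{Z_i}(z1)/V^{Z_i}(z)\}.
\end{equation}

The running time is as claimed. The recursion has fewer than $2\cdot4^\ell$ nodes, so
membership in $\calK$ is decidable in polynomial time. In the Frobenius norm, $\calK$ lies
in the ball of radius $d$ about 0. It contains the ball of radius $2^{-w}/\Gamma$ about
$I/2$, on which $V^Z(\emptyset)=1$. The function $\Psi_i$ is convex, can be evaluated to
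any precision, and has a polynomially bounded Lipschitz constant near $\calK$. Under these
conditions the ellipsoid method minimizes $\Psi_i$ approximately in polynomial time
\cite[Section 4.3]{GLS88}. A slight contraction towards $I/2$ makes its output exactly
feasible.

\paragraph{The loss on one block.}
Write $V=V^{Z_i}$. By (\ref{node}) and (\ref{rule}), for both bits $x$ we have
$q(x|z)\in[p,1-p]$ and $q(x|z)\ge V(zx)/V(z)$. Block $i$ thus receives probability at least
$V(u_iv_i)/4$. Let $\lambda=-\log V(u_iv_i)$. By (\ref{leaf}), $\lambda\le w$ and
$M^{Z_i}_j(u_i,v_i)\le2^{j-\lambda}$. Hence
\[
f_i(Z_i)\ge\sum_{1\le j\le\lambda}(1-2^{j-\lambda})\ge\lambda-3,
\]
and so
\begin{equation}
\label{one}
\mbox{the logarithmic loss on block $i$ is at most }f_i(Z_i)+5.
\end{equation}

\paragraph{Competing with a fixed matrix.}
This step is the usual analysis of the regularized leader. Let $\|H\|$ be the largest
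absolute entry of $H$. Each $f_i$ is convex and $C$--Lipschitz in this norm. For
$Z\in\calK$, put $Y=I+Z$. The second derivative of $-\ln\det$ at $Y$ in a symmetric
direction $H$ is $\|Y^{-1/2}HY^{-1/2}\|_F^2$. With $e_r$ denoting the unit vectors,
\[
H_{rr'}=(Y^{1/2}e_r)^{\top}(Y^{-1/2}HY^{-1/2})(Y^{1/2}e_{r'}),
\]
and $Y^{1/2}e_r$ has squared length $Y_{rr}\le2$. The second derivative is therefore at
least $\|H\|^2/4$. If $Z_i^*$ minimizes $\Psi_i$ on $\calK$, it follows that
\begin{equation}
\label{strong}
\Psi_i(Z)\ge\Psi_i(Z^*_i)+\frac{C^2}8\|Z-Z_i^*\|^2,\qquad Z\in\calK.
\end{equation}
In particular, $\|Z_i-Z_i^*\|\le4/C$. Adding (\ref{strong}) for $i$ at $Z^*_{i+1}$ to
(\ref{strong}) for $i+1$ at $Z^*_i$ gives
\[
\frac{C^2}4\|Z_i^*-Z_{i+1}^*\|^2\le f_i(Z_i^*)-f_i(Z_{i+1}^*)\le C\|Z_i^*-Z_{i+1}^*\|,
\]
so $\|Z_i^*-Z^*_{i+1}\|\le4/C$ as well. Consequently,
\[
f_i(Z_i)\le f_i(Z^*_{i+1})+8\le\Psi_{i+1}(Z^*_{i+1})-\Psi_i(Z_i^*)+8.
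\]
By Hadamard's inequality, $0\le\ln\det(I+Z)\le d$ on $\calK$. Summing over $i$, we obtain
for every $Z\in\calK$
\begin{equation}
\label{two}
\sum_{i=1}^Bf_i(Z_i)\le\sum_{i=1}^Bf_i(Z)+8B+C^2d,
\qquad C^2d\le8w^3(S+w)2^\ell.
\end{equation}

\paragraph{A matrix that represents the source.}
We now construct $Z^\circ\in\calK$ such that
\begin{equation}
\label{three}
f_i(Z^\circ)\le\log\frac1{Q(u_iv_i)}\quad\mbox{for all }i.
\end{equation}
Let $m(u)=\lfloor\log(1/Q(u))\rfloor$. For $1\le j\le w$ define
$\chi_j(u,v)=\one\{m(u)+m(v)<j\}$ and
\begin{equation}
\label{Mj}
M_j(u,v)=\chi_j(u,v)+\min\Big\{1,\frac1{2^jQ(u)Q(v)}\Big\}
\cdot\sum_s\min\{1,\,2^ja_s(u)b_s(v)\}.
\end{equation}
These nonnegative matrices have three properties.

(i) {\it If $2^jQ(uv)\ge1$, then $M_j(u,v)\ge1$.} If $2^jQ(u)Q(v)>1$, then $\chi_j(u,v)=1$.
Otherwise the first minimum in (\ref{Mj}) equals 1, and by (\ref{rank}) the sum is at least
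$\min\{1,2^jQ(uv)\}=1$.

(ii) {\it $2^{-j}M_j(u,v)\le2Q(u)Q(v)+Q(uv)$.} If $\chi_j(u,v)=1$, then
$Q(u)Q(v)>2^{-m(u)-m(v)-2}\ge2^{-j-1}$. The second term of (\ref{Mj}) is at most
$2^jQ(uv)$.

(iii) {\it $M_j(u,v)=\langle\phi_{j,u},\psi_{j,v}\rangle$ for vectors in a Hilbert space
whose squared lengths are at most $2$ and $S+w$, respectively.} For $\xi,\zeta>0$,
\begin{equation}
\label{kernel}
\min\{1,\xi\zeta\}=\int_0^\infty\one\{t\le\xi\}\cdot\zeta\one\{t\le1/\zeta\}\,dt.
\end{equation}
This is the inner product of a vector that depends only on $\xi$ and has squared length
$\xi$, with a vector that depends only on $\zeta$ and has squared length $\zeta$. A zero
argument is represented by the zero vector. Take the direct sum of these representations
over $s$. By (\ref{rank}), the sum in (\ref{Mj}) is then the inner product of a
$u$--vector and a $v$--vector of squared lengths $2^jQ(u)$ and $SQ(v)$. By (\ref{kernel})
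again, the minimum that precedes the sum is an inner product with squared lengths
$1/(2^jQ(u))$ and $1/Q(v)$. Tensor products represent the product of the two, with squared
lengths $1$ and $S$. Finally,
\[
\chi_j(u,v)=\sum_{i=0}^{w-1}\one\{m(u)=i\}\cdot\one\{m(v)<j-i\}
\]
is an inner product with squared lengths at most 1 and $w$. One more direct sum gives
(iii).

Let $Z^\circ$ be the Gram matrix of the vectors $\phi_{j,u}/\sqrt2$ and
$\sqrt2\,\psi_{j,v}/\Gamma$. By (iii), it is positive semidefinite, its diagonal is at most
1, and $M_j^{Z^\circ}=M_j$. Define a measure on blocks by
\[
\bar Q(uv)=2^{-w}+2Q(u)Q(v)+Q(uv),
\]
and extend it to prefixes by summation. Its total mass is 4. Under each of its three terms,
the conditional probability of any bit is at most $1-p$, so
$\bar Q(zx)\le(1-p)\bar Q(z)$. By (ii), $V^{Z^\circ}\le\bar Q$ on blocks, and induction with
(\ref{node}) extends this to all prefixes. Hence $V^{Z^\circ}(\emptyset)\le4$ and
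$Z^\circ\in\calK$. By (i), $f_i(Z^\circ)$ is at most the number of positive integers
$j<\log(1/Q(u_iv_i))$, which proves (\ref{three}).

Combining (\ref{one}), (\ref{two}), (\ref{three}) and (\ref{blocks}), and adding at most $w$
for the remaining bits, gives (\ref{main}). This proves Theorem 2. $\Box$

\paragraph{Code length.}
With $S=S_N$ and $\ell=\lfloor\log(N/(S\log^6N))\rfloor$, Theorem 2 gives an efficient
predictor with $q_t(x)\in[p,1-p]$ such that, uniformly over sequences and $p$--bounded
sources,
\begin{equation}
\label{rate}
\Lambda(x^N)\le\frac1N\log\frac1{P(x^N|s_1)}+r+o(1),
\end{equation}
where $r=\alpha/(2-2\alpha)$.

Contexts give (\ref{rate}) with $r=\alpha$. This is essentially known, but we need the
$p$--bounded form. Let $\ell=\lfloor\log(N/\log^2N)\rfloor$, use probability $1/2$ for
$t<\ell$, and for $t\ge\ell$ consider the Markov rule
\[
\bar q(x_t|x_{t-\ell+1},\ldots,x_{t-1})=\frac1\ell\sum_{i=0}^{\ell-1}
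\frac{Q(x_{t-i}\cdots x_t)}{Q(x_{t-i}\cdots x_{t-1})}\in[p,1-p].
\]
There are $\ell$ shifts of the parsing of $x^N$ into blocks of length $\ell$, with shorter
blocks allowed at the two ends. By convexity, the total loss of $\bar q$ is at most the
average over these shifts of the left side of (\ref{blocks}), where $B\le N/\ell+2$. To
compete with $\bar q$, use in each context a uniform Bayesian mixture over the Bernoulli
parameters $p$, $1-p$ and the multiples of $1/N$ between them. One of these parameters
gives each bit at least $1-1/N$ times its probability under $\bar q$. The additional loss
is at most $2^\ell\log(N+3)+2=o(N)$, which proves (\ref{rate}) with $r=\alpha$.

Taking $p=0$ in the better of the two schemes, we get $R(\alpha)\le r(\alpha)$.

\paragraph{Prediction errors.}
Take either scheme, with its value of $r$, and a rational $p$ with $0<p<h^{-1}(1-r)$. We
convert probabilities to predictions as in \cite{Vov90}. Put
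\[
\eta=\log\frac{1-p}p,\qquad\beta=\log(2-2p),\qquad g_t(x)=\log\frac{1-p}{q_t(x)}\ge0.
\]
Then $1-h(p)=\beta-p\eta$. The inequality $q(1-q)\le1/4$ gives both $\eta\ge2\beta>0$ and
$g_t(0)+g_t(1)\ge2\beta$. Predict 1 with probability $g_t(0)/[g_t(0)+g_t(1)]$. The
probability of error at time $t$ is then at most $g_t(x_t)/(2\beta)$. Rounding to accuracy
$1/N$ has no asymptotic effect.

The minimum $\pi=\pi_{S_N}(x^N)$ is attained by a machine with deterministic outputs. Turn
it into a $p$--bounded source by giving its predicted bit probability $1-p$. Since
$1-h(p)>r$, (\ref{rate}) yields, for large $N$,
\[
\frac1N\sum_{t=1}^Ng_t(x_t)\le\pi\eta+1-h(p)=\beta-(p-\pi)\eta.
\]
If $\pi\le p$, the error frequency is thus at most $\frac12-(p-\pi)$. If $\pi>p$, a fair
coin meets this bound. Exponential weighting of these two predictors comes within
$O(N^{-1/2})$ of the better one \cite[Theorem 2.2]{CL06}, so its excess error frequency is
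at most $\frac12-p+o(1)$. Letting $p\to h^{-1}(1-r)$ proves Theorem 1(a). $\Box$

\medskip
We add two remarks on the scheme of Theorem 2.
\begin{itemize}
\item[1.] Polynomial growth of $S$ is not essential. If $S\to\infty$ and
$\log S=o(\log N)$, the same choice of $\ell$ gives redundancy at most
$(\frac12+o(1))\log S/\log N$, which is half of (\ref{classical}).
\item[2.] The scheme never estimates a machine or a state, which is why no mixing or
conditioning hypothesis is needed. Its running time is a polynomial of high degree, and we
do not claim that it is practical in this form.
\end{itemize}

\section{Proof of the Converse Part}

We construct random sequences that a small machine can partly foresee and an efficient
predictor cannot. They consist of {\it symbols} of $b$ bits, and $n=2^b$. The length $b$
tends to infinity along the multiples of a suitable integer. All other parameters are
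fixed, including rational numbers $0<\epsilon<1$ and $0<\delta<1/8$.

Let $L$ stand for either $\Lambda$ or $\Pi$, and let $L_0$ be $1$ or $1/2$, respectively.
If $K$ consecutive bits are uniform given the earlier bits and the coins of the predictor,
then
\begin{equation}
\label{tail}
\Pr\{\mbox{the average loss on these bits is at most }L_0-\delta\}\le2^{-\delta^2K}.
\end{equation}
For $\Lambda$, this holds because at most $2^{(1-\delta)K}$ strings can have probability
at least $2^{-(1-\delta)K}$. For $\Pi$, it follows from the Azuma--Hoeffding inequality.
For an efficient predictor, the event in (\ref{tail}) can be tested in polynomial time.

The first lemma turns advance knowledge of a fraction $\epsilon$ of the bits into a gain
under both criteria.

\begin{lemma}
There is an integer $m$ and, for every multiple $b$ of $m$, an efficiently computable
bijection $\Phi:\{0,1\}^{\epsilon b}\times\{0,1\}^{(1-\epsilon)b}\to\{0,1\}^b$ with the
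following property. Let $x^N$ consist of the symbols $\Phi(y_j,z_j)$. Suppose that a machine
with $S'$ states reads one symbol per step and guesses $y_j$ from its state before symbol
$j$. Cut every $y_j$ into pieces of $\epsilon m$ bits, and let $\omega$ be the fraction of
pieces that are guessed incorrectly. Then, for $S\ge S'n$,
\[
\rho_S(x^N)\le1-\epsilon+\delta+\omega,\qquad
\pi_S(x^N)\le\tfrac12-\Delta(\epsilon)+\delta+\omega.
\]
\end{lemma}

\noindent
{\it Proof.} For large $m\ge1/\delta$ with $\epsilon m$ an integer, there is a binary
linear code of length $m$, dimension $\epsilon m$ and covering radius at most
$(h^{-1}(1-\epsilon)+\delta)m$ \cite{Coh83}. We recall the argument. A ball of this radius
covers a fraction at least $2^{-\epsilon'm}$ of the space, for some fixed
$\epsilon'<\epsilon$. Adding a uniformly random generator to a code squares the uncovered
fraction on average. Hence $\epsilon m$ suitable generators leave an uncovered fraction of
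at most $(1-2^{-\epsilon'm})^{2^{\epsilon m}}<2^{-m}$. If they are dependent, enlarge the
code.

Every $m$--bit word is uniquely the sum of a codeword, indexed by $\epsilon m$ bits, and a
chosen minimum--weight representative of its coset, indexed by $(1-\epsilon)m$ bits. Define
$\Phi$ by applying this correspondence to each of the $b/m$ words of a symbol. A machine
that reads single bits can simulate the given one with $S'n$ states, by also storing the
current incomplete symbol.

For $\pi_S$, predict the codeword of the guessed piece. If the guess is right, the number
of errors in the word is at most the covering radius. For $\rho_S$, use on each word the
equal mixture of two uniform distributions: one on all words, and one on the
$2^{(1-\epsilon)m}$ words consistent with the guess. The loss is at most $(1-\epsilon)m+1$
if the guess is right, and at most $m+1$ in any case. $\Box$

\begin{lemma}
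Fix an integer $\nu\ge1$ and $0<\tau<1/2$, and let $k=2\nu+1$. Let $T_1,\ldots,T_k$ be
independent uniformly random maps from $\{0,1\}^b$ to $\{0,1\}^{b'}$, where $b'/b$ is
constant. Draw $O(n^\nu)$ independent tuples
\[
(a_1,\ldots,a_k,\ e\oplus T_1(a_1)\oplus\cdots\oplus T_k(a_k)),
\]
where the $a_i$ are independent uniform symbols and $e$ has independent Bernoulli$(\tau)$
bits. Under Assumption 1, this list is indistinguishable from fair coin tosses.
\end{lemma}

\noindent
{\it Proof.} In Assumption 1, the advantage of a test is in fact $o(1/\log n)$. To see
this, increase $\theta$ slightly and split the samples into $\lceil\log^3n\rceil$ batches.
In each batch, add a fresh uniform vector to $T$ by adjusting the labels. The batches are
now independent instances. Comparing the acceptance frequency on them with that on
simulated null instances turns an advantage $\Omega(1/\log n)$ into $1-o(1)$.

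Apply this with $\theta=\nu+1/4$ and $kn$ variables, divided into $k$ groups of size $n$.
With probability $1-o(1)$, a constant fraction of the sets $U$ meet each group once.
Keeping these gives the required tuples with a single output bit. Now replace the $b'$
output coordinates by fair bits one at a time. Given a test with constant advantage, choose
a step at random and simulate the other coordinates. This yields advantage
$\Omega(1/b')=\Omega(1/\log n)$ for a single output bit, a contradiction. $\Box$

\paragraph{Proof of part (b).}
Let $\epsilon<\alpha/2$. Choose $\nu$ so large that $k=2\nu+1$ satisfies
$\epsilon k+1<\alpha\nu$. Choose an integer $J\ge k/\delta$, and let $\tau=\delta/m$. Draw
independent uniformly random maps $T_{j,i}:\{0,1\}^b\to\{0,1\}^{\epsilon b}$ for $k<j\le J$
and $1\le i\le k$.

Given these maps, $X^N$ consists of $n^\nu$ independent {\it frames} of $J$ symbols
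$a_j=\Phi(y_j,z_j)$, so that $N=n^\nu Jb$. In each frame, all the $z_j$ and
$y_1,\ldots,y_k$ are independent and uniform, and
\begin{equation}
\label{recursion}
y_j=e_j\oplus T_{j,1}(a_{j-1})\oplus\cdots\oplus T_{j,k}(a_{j-k}),\qquad k<j\le J,
\end{equation}
with fresh Bernoulli$(\tau)$ noise vectors $e_j$.

Consider a machine with the maps built into its next--state function. Before symbol $j$ of a
frame, it stores $j$ and the contributions of the earlier symbols to the sums for
$y_j,\ldots,y_{j+k-1}$. This takes $S'=Jn^{\epsilon k}$ states, and $S'n\le S_N$ for large
$b$. For $j>k$ it guesses $y_j\oplus e_j$, so $\E\omega\le k/J+\tau m\le2\delta$.

On the other hand, $X^N$ is indistinguishable from fair coin tosses. For $k\le j\le J$, let
$X^{(j)}$ be the sequence in which the first $j$ symbols of every frame are uniform and the
others follow (\ref{recursion}). Then $X^{(k)}$ has the law of $X^N$, and $X^{(J)}$ is
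uniform. Given a list as in Lemma 2, use one tuple per frame as
$(a_{j-1},\ldots,a_{j-k},y_j)$. Draw the earlier symbols and $z_j$ uniformly, and generate
the later symbols with freshly drawn maps, common to all frames. Since $\Phi$ is a
bijection, the result is $X^{(j-1)}$ or $X^{(j)}$, according to the type of the list. There
are only $J-k$ such steps, so the claim follows.

By (\ref{tail}), every efficient predictor therefore has
$\Pr\{L(X^N)\le L_0-\delta\}\to0$. As $L\ge0$, this gives $\E L(X^N)\ge L_0-\delta-o(1)$.
By Lemma 1, the expected redundancy is at least $\epsilon-4\delta-o(1)$ for $\Lambda$, and
at least $\Delta(\epsilon)-4\delta-o(1)$ for $\Pi$. The maximum over sequences is no
smaller. Let $\delta\to0$ and $\epsilon\to\alpha/2$. $\Box$

\paragraph{Proof of part (c).}
In view of (a), only the lower bounds are needed. The sequence will list, in random order,
the edges of many small dense hypergraphs. Each edge is preceded by an encrypted label that
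tells the machine which hypergraph it comes from.

{\it Parameters.} Let $1/2<\epsilon<\alpha$, and take a rational $\gamma$ with
$1-\alpha<\gamma<1-\epsilon$. Choose positive integers $\mu,\theta$ with
$1-\alpha<\mu/\theta<\gamma$, and put
\[
\nu=\theta+1,\qquad\sigma=\nu-\mu,\qquad k=2\nu+1,\qquad H=\sigma(k+2).
\]
By multiplying $\mu$ and $\theta$ by a large integer, we ensure that $\sigma+3<\alpha\nu$.
Choose an integer $J>\max\{(H+1)/\delta,\ \theta/\delta^2\}$. Then $J>2\theta$, and
Assumption 2 applies.

{\it The sequence.} Identify the $n$ vertices with the pairs
$(y,z)\in\{0,1\}^{\epsilon b}\times\{0,1\}^{(1-\epsilon)b}$. Let $G_0$ be a null
hypergraph. Independently for $s=1,\ldots,n^\sigma$, let $A_s$ contain each vertex with
probability $n^{\gamma-1}$, and let $G_s$ contain each $J$--subset of $A_s$ with
probability $n^{\mu-\gamma J}$. By Chernoff bounds, with probability $1-o(1)$,
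\begin{equation}
\label{typical}
|G_0|\le n^\theta,\qquad
\frac{n^\mu}{2\,J!}\le|G_s|\le\frac{2n^\mu}{J!}\quad\mbox{for all }s\ge1.
\end{equation}
List the edges of all these hypergraphs, with multiplicity, in uniformly random order, and
order the vertices of each edge at random. Keep the first
$F=\lfloor n^\nu/(2\,J!)\rfloor$ entries. Under (\ref{typical}) there are enough of them;
if there are not, pad with a fixed tuple. An edge of $G_s$ with $s\ge1$ has label $s$, and
every other entry has label 1.

Each entry produces a frame, made of a {\it header} of $H$ symbols and a {\it body} of $J$
symbols. Thus $N=F(H+J)b$. The body of the entry $((y_1,z_1),\ldots,(y_J,z_J))$ is
\begin{equation}
\label{body}
\Phi(y_J,z_1),\ \Phi(y_1,z_2),\ \ldots,\ \Phi(y_{J-1},z_J).
\end{equation}
This is a bijection between $J$--tuples of vertices and strings of $Jb$ bits.

For the header, fix a code ${\rm Enc}:\{0,1\}^b\to\{0,1\}^{2b}$ of relative distance at
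least $0.1$. Since $h(0.1)<1/2$, the greedy construction finds one in time polynomial in
$n$. Draw maps $T_1,\ldots,T_k$ as in Lemma 2, with $b'=2b$ and $\tau=0.01$, once for the
whole sequence. Write the label as $\sigma$ strings of $b$ bits. For each such string $c$,
the header contains $k$ fresh uniform symbols $a_1,\ldots,a_k$, followed by the $2b$ bits
\[
{\rm Enc}(c)\oplus e\oplus T_1(a_1)\oplus\cdots\oplus T_k(a_k),
\]
with fresh noise $e$. This defines $X^N$.

{\it The machine.} It has the maps $T_i$ and the sets $A_s$ built in. It stores its position
in the frame, a label of $\sigma b$ bits, and a register of $2b$ bits. Hence
$S'=(H+J)n^{\sigma+2}$, and $S'n\le S_N$ for large $b$. In the header, it accumulates each
${\rm Enc}(c)\oplus e$ in the register and decodes it. It thus obtains the label $s$ of a
given frame with probability $1-o(1)$. In the body, it keeps the most recent $z_i$ in the
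register. If exactly one vertex of $A_s$ has this $z$--part, the machine takes the $y$--part
of that vertex as its guess for the next symbol.

Call an edge of $G_s$, $s\ge1$, {\it ambiguous} if one of its vertices shares its $z$--part
with another vertex of $A_s$. Every $J$--subset is equally likely to be an edge of $G_s$,
and at most a fraction $J^2n^{\epsilon-1}$ of these subsets contain two vertices with the
same $z$--part. Given that any other subset is an edge, it is ambiguous with probability at
most $Jn^{\epsilon+\gamma-1}=o(1)$. So the expected total number of ambiguous edges is
$o(n^\nu)=o(F)$, and the same is true of the edges of $G_0$. In a frame of any other edge
whose label is decoded correctly, the last $J-1$ guesses are right, by (\ref{body}).
Therefore
\begin{equation}
\label{omega}
\E\omega\le\frac{H+1}{H+J}+o(1)\le\delta+o(1).
\end{equation}

{\it Efficient predictors.} We claim that every efficient predictor satisfies
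\begin{equation}
\label{fail}
\Pr\{L(X^N)\le L_0-3\delta\}\to0.
\end{equation}
Let $\tilde X^N$ be $X^N$ with all headers replaced by fair bits. The hypergraphs can be
generated in time polynomial in $n$, and the headers use $\sigma F=O(n^\nu)$ tuples. By
Lemma 2, $X^N$ and $\tilde X^N$ are indistinguishable. It thus suffices to show that
$P_n=\Pr\{L(\tilde X^N)\le L_0-3\delta\}$ tends to zero.

Call a frame {\it cheap} if the average loss on its body is at most $L_0-\delta$. If fewer
than $\delta F$ frames are cheap, then $L\ge(1-\delta)^2(L_0-\delta)>L_0-3\delta$. Suppose
that at least $\delta F$ frames are cheap and (\ref{typical}) holds. Then, for large $n$, at
least $\delta n^\sigma/5$ of the hypergraphs $G_s$, $s\ge1$, supply a cheap frame. These
hypergraphs enter $\tilde X^N$ symmetrically, so
\begin{equation}
\label{symmetry}
\Pr\{G_1\mbox{ supplies a cheap frame}\}\ge\delta P_n/5-o(1).
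\end{equation}

Now consider the following test of a hypergraph $G$. Draw $G_2,\ldots,G_{n^\sigma}$ and pool
their edges with those of $G$. Form a sequence as above, with fair bits as headers, and run
the predictor on it. Accept if some edge of $G$ supplies a cheap frame.

A planted hypergraph has the law of the union of $G_1$ with those edges of $G_0$ that are
not inside $A_1$. The probability that $G_0$ has an edge inside $A_1$ is at most
$n^{\theta-(1-\gamma)J}=o(1)$. By (\ref{symmetry}), the test accepts a planted hypergraph
with probability at least $\delta P_n/5-o(1)$.

Suppose next that $G$ is null, so that $|G|\le n^\theta$ with probability $1-o(1)$.
Condition on such a value of $|G|$, on the positions that $G$ occupies in the list, on all
other entries, on the headers, and on the coins of the predictor. Given the earlier edges
of $G$, the next one, as an ordered tuple, is uniform on a set of size at least
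\[
n(n-1)\cdots(n-J+1)-J!\,n^\theta\ge n^J/2.
\]
Since (\ref{body}) is a bijection, any event concerning its body is at most twice as likely
as under fair bits. By (\ref{tail}), the test accepts with probability at most
$2n^{\theta-\delta^2J}+o(1)=o(1)$.

Assumption 2 now forces $P_n\to0$, which proves (\ref{fail}). By (\ref{omega}),
(\ref{fail}) and Lemma 1, $R(\alpha)\ge\epsilon-5\delta$ and
$D(\alpha)\ge\Delta(\epsilon)-5\delta$. Let $\delta\to0$ and $\epsilon\to\alpha$. $\Box$

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove Theorem 1(d), which uses no hardness assumption. Take a rational
$\epsilon<\alpha$. Choose $\nu$ so large that $\nu/(\nu+1)>1-\delta$ and that $k=\nu+2$
satisfies $\epsilon k+1<\alpha\nu$. Let $J\ge k/\delta$. Generate $X^N$ as in the proof of
part (b), with $N=n^\nu Jb$, but replace (\ref{recursion}) by $y_j=y_{j-k}$. A machine that
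stores its position in the frame and the last $k$ values of $y$ has $Jn^{\epsilon k}$ states
and $\omega\le\delta$. By Lemma 1, for large $b$ every realization satisfies
\begin{equation}
\label{good}
\rho_{S_N}\le1-\epsilon+2\delta,\qquad\pi_{S_N}\le\tfrac12-\Delta(\epsilon)+2\delta.
\end{equation}

The frames are independent, and any $k$ consecutive symbols are jointly uniform. Let
$K=(k-1)b=(\nu+1)b$. Every window of $K$ bits is then uniform. Call a time $t>K$
{\it repeated} if the window of $K$ bits before it has also occurred at an earlier
position. Two windows at distance at least $2Jb$ meet no common frame, so they agree with
probability $2^{-K}$. For two closer windows, the later one contains a whole symbol, and
agreement determines that symbol from the bits that precede it. Its $z$--part is fresh, so
the probability of agreement is at most $n^{\epsilon-1}$. The expected number of repeated
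times is therefore at most
\begin{equation}
N\,(N2^{-K}+2Jb\,n^{\epsilon-1})=o(N).
\end{equation}

Next, fix a context tree of depth at most $K$ with deterministic outputs, and number the
symbols along the whole sequence. For $j\ge k$, the $b$ error indicators in symbol $j$ are
independent fair bits, because symbols $j-k+1,\ldots,j$ are jointly uniform. Symbols whose
indices are congruent modulo $2J$ depend, together with their contexts, on disjoint sets of
frames. Apply Hoeffding's inequality to each of the $2J$ residue classes. It shows that the
error frequency is below $\frac12-\delta/4$ with probability $2^{-\Omega(N)}$. There are at
most $8^{S'_N}=2^{o(N)}$ such trees with at most $S'_N$ leaves. Hence, for large $b$, some
realization $x^N$ has $o(N)$ repeated times and gives all these trees an error frequency of
at least $\frac12-\delta/4$.

Consider any context--tree predictor of size $S'_N$ with deterministic outputs, and cut its
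tree at depth $K$. At most $S'_N$ nodes are cut, and each is visited at most once at a time
$t>K$ that is not repeated. So the cut and the transient mode together affect only $o(N)$
predictions on $x^N$. For large $N$, the predictor thus makes at least
$(\frac12-\delta/2)N$ errors after its transient. By linearity, randomized outputs do no
better. Applying $h(q)\ge2\min\{q,1-q\}$ to the empirical distribution in each context
gives $\Lambda\ge1-\delta$.

Finally, every Lempel--Ziv phrase, without its last bit, has occurred earlier. A phrase of
length $\lambda$ therefore contains at least $\lambda-K$ repeated times, and so
$N-cK\le o(N)$. It follows that
\[
c\log c\ge(1-o(1))\frac{N\log N}K\ge(1-o(1))\frac{\nu}{\nu+1}N\ge(1-\delta)N
\]
for large $N$. Since $\delta$ and $\alpha-\epsilon$ can be made arbitrarily small, these
bounds and (\ref{good}) prove part (d). $\Box$

\end{document}
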